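\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=33mm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\col}{\operatorname{col}}
\newcommand{\elim}{\operatorname{elim}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{\bf Halin's normal spanning tree conjecture\\ for all infinite cardinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Halin conjectured, and Pitz proved, that a connected graph has a normal spanning tree if and only if all its minors have countable colouring number. We prove the corresponding theorem for every infinite cardinal~$\mu$: all minors of a graph have colouring number at most~$\mu$ if and only if its vertices can be well-ordered so that each of them reaches fewer than $\mu$ earlier vertices through later ones. For regular~$\mu$ this means that the graph has a normal tree order of height at most~$\mu$. We also find the forbidden minors for having a tree-decomposition of finite adhesion into parts of size at most~$\tau$, for every infinite~$\tau$, and extend Diestel's fat clique criterion to all cardinals. The results hold in ZFC, and the method gives a short new proof of Pitz's theorem.
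\end{abstract}

\section*{Introduction}

A rooted spanning tree of a graph $G$ is \emph{normal} if every edge of $G$ joins a vertex to one of its ancestors. Such a tree takes $G$ apart along finite separators: a path that leaves the set of descendants of a vertex has to visit one of its finitely many ancestors. Countable connected graphs always have normal spanning trees, while uncountable complete graphs do not.

The \emph{colouring number} $\col(G)$ is the least cardinal $\mu$ such that, in some well-ordering of $V(G)$, every vertex has fewer than $\mu$ earlier neighbours. Halin~\cite{HalinMisc} conjectured that the colouring numbers of the minors of $G$ decide whether $G$ has a normal spanning tree. This is now known to be true.

\begin{theorem}\label{known}
For a connected graph $G$, these conditions are equivalent.
\begin{enumerate}
\item $G$ has a normal spanning tree.
\item $V(G)$ can be covered by countably many dispersed sets \textup{(Jung~\cite{Jung})}.
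\item Every minor of $G$ has countable colouring number \textup{(Pitz~\cite{PitzHalin})}.
\item No minor of $G$ is an $\aleph_0$-barricade or an $\aleph_0$-ladder \textup{\cite{BCKR,PitzHalin}}.
\end{enumerate}
\end{theorem}

\noindent
A set is \emph{dispersed} if it is finitely separable from each ray; barricades and ladders are defined in Section~1. Condition~(iv) replaces an earlier list of forbidden minors~\cite{DL}, which turned out to be incomplete~\cite{PitzNew}. There is also a convenient sufficient condition, due to Diestel~\cite{Diestel} and proved directly by Pitz~\cite{PitzUnified}: it is enough that $G$ contains no subdivision of a $K_{\aleph_0}$ whose edges all have multiplicity~$\aleph_1$.

Conditions (iii) and~(iv) make sense with any infinite cardinal $\mu$ in place of~$\aleph_0$. Which structure do they describe then? Bowler, Lorenz, Pitz and Stegemann~\cite{BLPS} recently examined the obvious candidate, a tree-decomposition into parts of size less than~$\mu$, and pointed out that it is the wrong one. Indeed, there are graphs of K\v r\'\i\v z and Thomas~\cite{KT} that need arbitrarily large parts although all their minors have colouring number at most~$\aleph_1$. The authors of~\cite{BLPS} keep the structure and change the obstructions: they characterize the graphs with such a tree-decomposition by other forbidden minors, for regular $\mu$ and assuming the generalized continuum hypothesis.

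In this paper we keep the obstructions and determine the structure. The answer holds for all infinite cardinals, regular or singular, with no assumptions beyond ZFC.

\section{The results}

Given a well-ordering $<$ of $V(G)$ and a vertex~$v$, let $R(v)$ be the set of vertices $u<v$ that are joined to $v$ by a path whose inner vertices all come after~$v$. The \emph{elimination number} $\elim(G)$ is the least cardinal $\mu$ such that some well-ordering satisfies $|R(v)|<\mu$ for all~$v$. For a finite graph, the least possible value of $\max_v|R(v)|$ is its tree-width.

A \emph{tree order} is a partial order $\prec$ in which the points below any given point are well-ordered; their order type is the \emph{height} of that point, and the points of a given height form a \emph{level}. The order has \emph{height at most~$\mu$} if every point has fewer than $\mu$ points below it. We call a tree order on $V(G)$ \emph{normal} if adjacent vertices are comparable.

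Let $\mu$ be an infinite cardinal. The following graphs were introduced by Bowler, Carmesin, Komj\'ath and Reiher~\cite{BCKR}.
\begin{itemize}
\item A \emph{$\mu$-barricade} is a bipartite graph with classes $A$ and $B$ such that $|A|<|B|$ and every vertex in $B$ has degree at least~$\mu$.
\item A \emph{$\mu$-ladder} is a graph whose vertex set can be identified with a regular cardinal $\kappa>\mu$ so that stationarily many $\delta<\kappa$ have at least $\mu$ neighbours smaller than~$\delta$.
\end{itemize}

\begin{theorem}\label{halin}
Let $\mu$ be an infinite cardinal. For every graph $G$, these conditions are equivalent.
\begin{enumerate}
\item $\elim(G)\le\mu$.
\item Every minor of $G$ has colouring number at most~$\mu$.
\item No minor of $G$ is a $\mu$-barricade or a $\mu$-ladder.
\end{enumerate}
If $\mu$ is regular, they are also equivalent to the following.
\begin{enumerate}\setcounter{enumi}{3}
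\item $G$ has a normal tree order of height at most~$\mu$.
\end{enumerate}
\end{theorem}

\noindent
Thus, whenever either side is uncountable,
\[
\elim(G)=\sup\{\,\col(H): H\text{ is a minor of }G\,\}.
\]
For $\mu=\aleph_0$ the levels of the order in~(iv) are dispersed, so Theorem~\ref{halin} and Jung's criterion give Pitz's theorem. We shall see that (iv) is strictly stronger than (i)--(iii) for every singular~$\mu$.

Our second result concerns ordinary tree-decompositions. Such a decomposition has \emph{finite adhesion} if any two adjacent parts share only finitely many vertices. It turns out that the forbidden minors for normal spanning trees, sorted by their order, govern these decompositions at every cardinal.

\begin{theorem}\label{adhesion}
Let $\tau$ be an infinite cardinal. A graph has a tree-decomposition of finite adhesion into parts of size at most~$\tau$ if and only if none of its minors of order greater than $\tau$ is an $\aleph_0$-barricade or an $\aleph_0$-ladder.
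\end{theorem}

Both theorems are cases of one statement about two infinite cardinals $\mu\le\tau$. Call a set $X\subseteq V(G)$ \emph{robust} if every vertex outside $X$ has fewer than $\mu$ neighbours in~$X$. A \emph{$(\tau,\mu)$-filtration} of $G$ is an increasing sequence $(X_\alpha)_{\alpha\le\sigma}$ of robust sets, continuous at limits, with $X_0=\emptyset$ and $X_\sigma=V(G)$, whose \emph{layers} $X_{\alpha+1}\sm X_\alpha$ have size at most~$\tau$. It is \emph{normal} if, for all~$\alpha$, every component of $G-X_\alpha$ has fewer than $\mu$ neighbours in~$X_\alpha$.

\begin{theorem}\label{main}
Let $\mu\le\tau$ be infinite cardinals. For every graph $G$, these conditions are equivalent.
\begin{enumerate}
\item $G$ has a normal $(\tau,\mu)$-filtration.
\item Every minor of $G$ has a $(\tau,\mu)$-filtration.
\item No minor of $G$ of order greater than $\tau$ is a $\mu$-barricade or a $\mu$-ladder.
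\end{enumerate}
\end{theorem}

Finally, the criteria of Diestel and Jung extend to this setting. A \emph{$\tau^+$-fat $TK_\mu$} is a subdivision of the multigraph on $\mu$ vertices in which every two vertices are joined by $\tau^+$ edges. A set $S$ \emph{separates} it from a set $U$ if $S$ meets all paths from its branch vertices to~$U$.

\begin{theorem}\label{fat}
Let $\mu\le\tau$ be infinite cardinals. Every graph $G$ without a $\tau^+$-fat $TK_\mu$ has a normal $(\tau,\mu)$-filtration. More generally, this holds if $V(G)$ is a union of $\tau$ sets, each of which can be separated from any $\tau^+$-fat $TK_\mu$ in $G$ by fewer than $\mu$ vertices. If $\tau=\mu$ is regular, this last condition is also necessary.
\end{theorem}

\noindent
The case $\tau=\mu=\aleph_0$ is the theorem of~\cite{PitzUnified}. Decompositions along tree orders for graphs with no $TK_\mu$ at all were found by Robertson, Seymour and Thomas~\cite{RST}.

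Our graphs are simple, and the branch sets of a minor may be infinite. For a set or subgraph~$C$ we write $N(C)$ for the set of vertices outside $C$ that have a neighbour in~$C$. Other terminology follows~\cite{Book}.

\section{The proof of Theorem~\ref{main}}

Fix infinite cardinals $\mu\le\tau$. A \emph{filtration} will be a $(\tau,\mu)$-filtration, and an \emph{obstruction} will be a $\mu$-barricade or $\mu$-ladder of order greater than~$\tau$.

A \emph{rule} on a graph assigns a set $F(u,v)$ of at most $\tau$ vertices to every ordered pair of vertices, possibly equal. A set $X$ is \emph{closed} if $F(u,v)\subseteq X$ for all $u,v\in X$. Every set $Y$ lies in a least closed set, its \emph{closure}, which has size at most $|Y|+\tau$. The union of a chain of closed sets is closed. The rule is \emph{unary} if $F(u,v)$ depends only on~$u$; we then write $F(u)$ for it. For a unary rule, every union of closed sets is closed.

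The first three lemmas deal with filtrations that need not be normal.

\begin{lemma}\label{rule}
If a graph $H$ has a filtration, then it has a proper colouring with $\tau$ colours, and a unary rule all of whose closed sets are robust.
\end{lemma}

\begin{proof}
Let $(X_\alpha)$ be a filtration. Well-order $V(H)$ layer by layer, giving each layer an order type of at most~$\tau$. Then every vertex has fewer than $\tau$ earlier neighbours, so $H$ can be coloured greedily.

For $u\in X_{\alpha+1}\sm X_\alpha$, let $F(u)$ consist of the layer of $u$ and the neighbours of $u$ in~$X_\alpha$. Let $X$ be closed and $v\notin X$. If $u\in X$ is adjacent to~$v$, then $u$ lies in an earlier layer than~$v$, since $v\notin F(u)$. There are fewer than $\mu$ such neighbours of~$v$.
\end{proof}

\begin{lemma}\label{catch}
Let an obstruction $H$ be a minor of~$G$, with branch sets $B_x$ for $x\in V(H)$. For every rule on $G$ there are a closed set $X$ and a vertex $x$ of $H$ such that $X$ avoids $B_x$ but meets $B_y$ for at least $\mu$ neighbours $y$ of~$x$.
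\end{lemma}

\begin{proof}
Pick a vertex $r_x$ in each~$B_x$. For $Z\subseteq V(H)$ let $X(Z)$ be the closure of $\{r_x:x\in Z\}$. It meets at most $|Z|+\tau$ branch sets.

If $H$ is a barricade with classes $A$ and~$B$, then $|B|>|A|+\tau$. So $X=X(A)$ avoids $B_x$ for some $x\in B$, and these are as required.

Suppose that $H$ is a ladder on $\kappa>\tau$. The sets $X(\delta)$, for $\delta<\kappa$, form a continuous increasing sequence, and each of them meets fewer than $\kappa$ branch sets. As $\kappa$ is regular, the ordinals $\delta$ such that $X(\delta)$ meets no $B_\gamma$ with $\gamma\ge\delta$ include a closed unbounded set. One of these ordinals $\delta$ has at least $\mu$ neighbours smaller than~$\delta$. Take $X=X(\delta)$ and $x=\delta$.
\end{proof}

For $\tau=\mu$ the next lemma is the main theorem of~\cite{BCKR}. Its singular case is an instance of Shelah's compactness method~\cite{Shelah}. We give the proof, as we need it for two cardinals.

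\begin{lemma}\label{subgraph}
A graph $H$ that contains no obstruction as a subgraph has a filtration.
\end{lemma}

\begin{proof}
We use induction on $\kappa=|H|$. If $\kappa\le\tau$, a single layer suffices. So let $\kappa>\tau$, and identify $V(H)$ with~$\kappa$.

It is enough to find a continuous increasing sequence $(Y_i)$ of robust sets of size less than~$\kappa$ whose union is $V(H)$. We may let it start with~$\emptyset$. By induction every $H[Y_{i+1}\sm Y_i]$ has a filtration, and we concatenate these. To see that this gives a filtration of~$H$, let $Z$ be a term of the filtration of $H[Y_{i+1}\sm Y_i]$, and let $v\notin Y_i\cup Z$. If $v\in Y_{i+1}$, then $v$ has fewer than $\mu$ neighbours in each of $Y_i$ and~$Z$. If not, it has fewer than $\mu$ neighbours in all of~$Y_{i+1}$. Hence $Y_i\cup Z$ is robust.

Suppose first that $\kappa$ is regular. Let $S$ be the set of ordinals $\delta<\kappa$ that, as sets of vertices, are not robust. If $S$ is not stationary, a closed unbounded set avoiding it provides the sequence~$(Y_i)$. So assume that $S$ is stationary. For each $\delta\in S$ choose $v_\delta\ge\delta$ with at least $\mu$ neighbours smaller than~$\delta$. The set $S'$ of all $\delta\in S$ such that $v_\gamma<\delta$ for every $\gamma\in S\cap\delta$ is still stationary. The intervals $[\delta,v_\delta]$ with $\delta\in S'$ are disjoint. Exchanging the names of $\delta$ and $v_\delta$ for every $\delta\in S'$ therefore shows that $H$ is a $\mu$-ladder, a contradiction.

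Now suppose that $\kappa$ is singular, with cofinality~$\theta$. Choose a continuous increasing sequence $(\kappa_i)_{i<\theta}$ of cardinals below~$\kappa$, with supremum $\kappa$ and with $\kappa_0>\tau+\theta$. For $Y\subseteq V(H)$, let $Y^*$ consist of $Y$ and all vertices that have at least $\mu$ neighbours in~$Y$. If $|Y|\ge\tau$ then $|Y^*|=|Y|$, as otherwise $Y$ and $Y^*\sm Y$ would be the classes of a barricade of order greater than~$\tau$.

We define sets $Y_i^\xi$ of size~$\kappa_i$, for all $i<\theta$ at once, by recursion on $\xi<\mu^+$. Start with $Y_i^0=\kappa_i$, and take unions at limit stages; note that $\mu^+\le\kappa_0$. Given~$\xi$, enumerate each set $(Y_j^\xi)^*$ in order type~$\kappa_j$. Let $Y_i^{\xi+1}$ consist of the vertices that have an index less than $\kappa_i$ in at least one of these $\theta$ enumerations. Then $Y_i^{\xi+1}\supseteq(Y_i^\xi)^*$, and the sequence $(Y_i^{\xi+1})_{i<\theta}$ is increasing and continuous. Hence so is the sequence of the sets $Y_i=\bigcup_{\xi<\mu^+}Y_i^{\xi+1}$, and $|Y_i|=\kappa_i$. Any $\mu$ vertices of $Y_i$ lie in a common $Y_i^\xi$, so a vertex adjacent to all of them lies in~$Y_i^{\xi+1}$. Thus $Y_i$ is robust.
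\end{proof}

We come to the main step, in which we pass from the neighbours of single vertices to the neighbours of whole components. The plan is to partition $G$ into small connected sets, chosen so that every relevant component contains one part adjacent to all its neighbours. We would like to contract this part while leaving its neighbours uncontracted. No single minor need do this for all components. But the parts can be properly coloured with $\tau$ colours, and contracting one colour class at a time gives $\tau$ minors that do it between them. These are few enough for their rules to be merged into one.

The partition is a variant of the normal partition trees of Brochet and Diestel~\cite{BD}, with parts that have as many earlier neighbours as possible.

\begin{lemma}\label{partition}
Let $G$ be a graph without a $K_{\tau^+}$ minor. Then $V(G)$ has a partition $(V_\alpha)_{\alpha<\sigma}$ into connected sets of size at most $\tau$ such that
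\[
N(C_\alpha)\subseteq N(V_\alpha)\quad\text{for all }\alpha<\sigma,
\]
where $C_\alpha$ is the component of $G-\bigcup_{\beta<\alpha}V_\beta$ that contains~$V_\alpha$.
\end{lemma}

\begin{proof}
Suppose that the sets $V_\beta$ with $\beta<\alpha$ have been chosen and do not yet cover~$V(G)$. Let $C_\alpha$ be any component of what remains. Then
\begin{equation}\label{nested}
\text{if $V_\beta$ meets $N(C_\alpha)$, then $\beta<\alpha$ and $C_\alpha\subseteq C_\beta$,}
\end{equation}
because $V(C_\alpha)\cup V_\beta$ is connected and avoids the parts that precede~$V_\beta$.

Let $V_\beta$ and $V_\gamma$ both meet $N(C_\alpha)$, where $\beta<\gamma$. By~\eqref{nested} we have $C_\alpha\subseteq C_\gamma$, so $V_\beta$ meets $N(C_\gamma)\subseteq N(V_\gamma)$. The parts that meet $N(C_\alpha)$ are therefore the branch sets of a complete minor. So there are at most $\tau$ of them, and $|N(C_\alpha)|\le\tau$. Fix a vertex $r$ of~$C_\alpha$. For each $x\in N(C_\alpha)$ choose a path in $C_\alpha$ from $r$ to a neighbour of~$x$, and let $V_\alpha$ consist of $r$ and the vertices of these paths.
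\end{proof}

\begin{lemma}\label{key}
If every minor of $G$ has a filtration, then there is a unary rule on $G$ such that, for every closed set~$X$, each component of $G-X$ has fewer than $\mu$ neighbours.
\end{lemma}

\begin{proof}
By Lemma~\ref{rule}, every minor of $G$ has a proper colouring with $\tau$ colours. So $G$ has no $K_{\tau^+}$ minor, and we can choose $V_\alpha$ and $C_\alpha$ as in Lemma~\ref{partition}. By colouring the minor in which all the parts $V_\alpha$ are contracted, we give each part a colour $i<\tau$ so that adjacent parts have different colours.

Let $H_i$ be the minor obtained from $G$ by contracting the parts of colour~$i$, and nothing else. Let $F_i$ be a unary rule on $H_i$ whose closed sets are robust. For $v\in V_\alpha$, let $F(v)$ be the union of
\begin{itemize}
\item the sets $V_\alpha$ and $N(C_\alpha)$, and
\item for every $i<\tau$, the branch sets of the vertices in $F_i(v_i)$, where $v_i$ is the vertex of $H_i$ whose branch set contains~$v$.
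\end{itemize}
We saw above that $|N(C_\alpha)|\le\tau$, so $|F(v)|\le\tau$.

Let $X$ be closed under~$F$. Then $X$ is a union of parts. It thus corresponds to a set $X^i$ of vertices of~$H_i$, which is closed under $F_i$ and hence robust in~$H_i$. Let $C$ be a component of $G-X$. It is a union of parts too; let $\alpha$ be least with $V_\alpha\subseteq C$. We claim that
\begin{equation}\label{sees}
N(C)\subseteq N(V_\alpha).
\end{equation}

Let $x\in N(C)$, say $x\in V_\beta\subseteq X$. Choose $\gamma$ least such that $V_\gamma\subseteq C$ and $x\in N(V_\gamma)$. Since $N(C_\beta)\subseteq F(x)\subseteq X$, no vertex of $C$ lies in $N(C_\beta)$. This rules out $\gamma<\beta$. So $\beta<\gamma$ and $x\in N(C_\gamma)$, and \eqref{nested} gives $C_\gamma\subseteq C_\beta$.

Suppose that $\gamma>\alpha$. Then the connected graph $C$ meets $C_\gamma$ without being contained in it. So it has a vertex $y\in N(C_\gamma)$, say $y\in V_\delta\subseteq C$. By~\eqref{nested} we have $\delta<\gamma$ and $C_\gamma\subseteq C_\delta$. Clearly $\delta\ne\beta$. If $\delta<\beta$, then $y\in N(C_\beta)$, which we have excluded. If $\beta<\delta$, then $x\in N(C_\delta)\subseteq N(V_\delta)$, contrary to the choice of~$\gamma$. Hence $\gamma=\alpha$, which proves~\eqref{sees}.

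Let $i$ be the colour of~$V_\alpha$. By~\eqref{sees}, the vertices of $N(C)$ lie in parts adjacent to~$V_\alpha$, and these parts do not have colour~$i$. So the vertices of $N(C)$ remain distinct vertices in~$H_i$. There they lie in~$X^i$, and are all adjacent to the vertex obtained by contracting~$V_\alpha$, which is not in~$X^i$. As $X^i$ is robust, $|N(C)|<\mu$.
\end{proof}

We shall use the following observation twice. Let $H$ be a minor of $G$ with branch sets~$B_x$, and let $C$ be a component of $G-X$ for some set~$X$.
\begin{equation}\label{meets}
\text{If $B_x\subseteq C$, $xy\in E(H)$ and $B_y$ meets~$X$, then $B_y$ meets $N(C)$.}
\end{equation}
Indeed, $B_y$ is connected, meets $V(C)\cup N(C)$, and is not contained in~$C$.

\begin{proof}[Proof of Theorem~\ref{main}]
(i)$\to$(ii). Let $(X_\alpha)$ be a normal filtration of~$G$, and let $H$ be a minor with branch sets~$B_x$. The sets $\{x:B_x\cap X_\alpha\ne\emptyset\}$ form a continuous increasing sequence from $\emptyset$ to $V(H)$ with layers of size at most~$\tau$. They are robust in $H$ by~\eqref{meets}.

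(ii)$\to$(i). Take the unary rule of Lemma~\ref{key}, and enumerate $V(G)$ as $(v_\beta)_{\beta<\sigma}$. For $\alpha\le\sigma$ let $X_\alpha$ be the union of the closures of the sets $\{v_\beta\}$ with $\beta<\alpha$. Each of these closures has size at most~$\tau$, and every $X_\alpha$ is closed. So $(X_\alpha)$ is a normal filtration.

(ii)$\to$(iii). Lemma~\ref{catch}, applied with $G=H$, shows that every rule on an obstruction has a closed set that is not robust. By Lemma~\ref{rule}, an obstruction has no filtration.

(iii)$\to$(ii). This is Lemma~\ref{subgraph}.
\end{proof}

\section{The proofs of Theorems \ref{halin}, \ref{adhesion} and~\ref{fat}}

In a normal tree order~$\prec$, every neighbour of a vertex $w\succeq b$ is comparable with~$w$, and hence with~$b$. It follows that
\begin{equation}\label{up}
\begin{gathered}
\text{a path that starts at a vertex $w\succeq b$ and has no vertex strictly}\\
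\text{below $b$ consists entirely of vertices $w'\succeq b$.}
\end{gathered}
\end{equation}
In particular, every connected subgraph has a least vertex.

\begin{proof}[Proof of Theorem~\ref{halin}]
We apply Theorem~\ref{main} with $\tau=\mu$. All $\mu$-barricades and $\mu$-ladders have order greater than~$\mu$, so the two conditions~(iii) agree.

Given a $(\mu,\mu)$-filtration $(X_\alpha)$ of a graph, well-order its vertices layer by layer, giving each layer an order type of at most~$\mu$. A vertex $v\in X_{\alpha+1}\sm X_\alpha$ then has fewer than $\mu$ predecessors in its own layer. So the colouring number is at most~$\mu$. Moreover, $R(v)\cap X_\alpha\subseteq N(C)$ for the component $C$ outside $X_\alpha$ that contains~$v$. So if the filtration is normal, the elimination number is at most~$\mu$.

Conversely, the initial segments of a well-ordering that witnesses colouring number at most $\mu$ form a $(\mu,\mu)$-filtration. If the well-ordering witnesses elimination number at most~$\mu$, this filtration is normal: a component $C$ outside an initial segment satisfies $N(C)\subseteq R(v)$ for its first vertex~$v$. Thus (i)--(iii) are equivalent.

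(iv)$\to$(i). Well-order $V(G)$ level by level. If $u\in R(v)$, then $u\prec v$: otherwise \eqref{up}, applied with $b=v$ to a path that witnesses $u\in R(v)$, would give $u\succeq v$. Hence $|R(v)|<\mu$.

(i)$\to$(iv), for regular~$\mu$. Let $<$ witness~(i), and let $\prec$ be the transitive closure of the relation $u\in R(v)$. It is contained in~$<$, and adjacent vertices are comparable in it. If $u<u'$ both lie in~$R(v)$, then $u\in R(u')$, as we see by joining the two paths at~$v$. The set of vertices below $v$ is therefore the union of the fewer than $\mu$ nested sets $\{w:w\preceq u\}$ with $u\in R(v)$. By induction along $<$ and the regularity of~$\mu$, it is a chain of size less than~$\mu$. This chain is well-ordered because $\prec$ is contained in~$<$.
\end{proof}

We claimed in Section~1 that for $\mu=\aleph_0$ the levels are dispersed. Given a ray, pass repeatedly to the tail that follows its least vertex. This yields, for any~$n$, a tail whose least vertex $b$ has height greater than~$n$. By~\eqref{up}, the finitely many vertices below $b$ separate this tail from level~$n$.

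Regularity is needed for~(iv). Let $\mu$ be singular, start with a complete graph on a set $A$ of size~$\mu$, and for each $Y\subseteq A$ of size $\cf\mu$ add a vertex $v_Y$ with neighbourhood~$Y$. Listing $A$ first, in order type~$\mu$, shows that this graph has elimination number at most~$\mu$. In a normal tree order of height at most~$\mu$, the set $A$ would be a chain of order type~$\mu$. If $Y$ is cofinal in this chain, then $v_Y$ cannot lie above all of~$Y$, so it lies below some vertex of~$A$. But only $\mu$ vertices do so, and there are $\mu^{\cf\mu}>\mu$ such sets~$Y$.

\begin{proof}[Proof of Theorem~\ref{adhesion}]
By Theorem~\ref{main} it suffices to show that $G$ has a tree-decomposition as stated if and only if it has a normal $(\tau,\aleph_0)$-filtration.

Let $(T,(W_t))$ be such a tree-decomposition. Choose a root, well-order $T$ level by level, and let $X_\alpha$ be the union of the first $\alpha$ parts. For $\alpha>0$ the first $\alpha$ nodes span a subtree~$T_\alpha$. If $C$ is a component of $G-X_\alpha$, the nodes whose parts meet $C$ all lie in one component of $T-T_\alpha$. If $st$ is the edge that joins this component to~$T_\alpha$, then $N(C)$ lies in the finite set $W_s\cap W_t$. So $(X_\alpha)$ is a normal filtration.

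Conversely, let $(X_\alpha)$ be a normal filtration. As nodes we take a root with an empty part, and all pairs $(\alpha,C)$ such that $C$ is a component of $G-X_\alpha$ that meets~$X_{\alpha+1}$, with parts
\[
W_{(\alpha,C)}=N(C)\cup\big(V(C)\cap X_{\alpha+1}\big).
\]
These have size at most~$\tau$. If $N(C)$ is empty, let the parent of $(\alpha,C)$ be the root. Otherwise, as $N(C)$ is finite, there is a last layer $X_{\beta+1}\sm X_\beta$ that meets it, and $\beta<\alpha$. Let $C'$ be the component of $G-X_\beta$ that contains~$C$. The vertices of $N(C)$ in that layer lie in~$C'$, and the others lie in~$N(C')$. So $(\beta,C')$ is a node, and we make it the parent of $(\alpha,C)$. Since $\beta<\alpha$, this defines a tree. The parts of $(\alpha,C)$ and its parent intersect exactly in~$N(C)$.

Every vertex $v$ has a unique \emph{home} node $(\alpha,C)$ with $v\in V(C)\cap X_{\alpha+1}$. The part of this node contains all neighbours of $v$ in~$X_{\alpha+1}$, so every edge lies in some part. If $v$ lies in the part of any other node, it also lies in the part of the parent of that node. Following parents thus leads to the home of~$v$, so the nodes whose parts contain $v$ form a subtree. Hence we have a tree-decomposition of finite adhesion.
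\end{proof}

\begin{proof}[Proof of Theorem~\ref{fat}]
Let $V(G)=\bigcup_{i<\tau}U_i$ be a cover as in the theorem. (If $G$ has no $\tau^+$-fat $TK_\mu$, any cover will do.) For distinct vertices $u,v$ choose a maximal set $\mathcal P(u,v)$ of internally disjoint $u$--$v$ paths. For every vertex $u$ and every $i<\tau$ choose a maximal set $\mathcal Q(u,i)$ of non-trivial paths that start at~$u$, end in~$U_i$, and pairwise meet only in~$u$. Let $F(u,v)$ consist of the vertices on the paths in those of the sets $\mathcal P(u,v)$ and $\mathcal Q(u,i)$, $i<\tau$, that have size at most~$\tau$. This is a rule.

Suppose that $G$ has no normal filtration. By Theorem~\ref{main}, Lemma~\ref{catch} and~\eqref{meets}, there are a closed set~$X$, a component $C$ of $G-X$, and a set $K\subseteq N(C)$ of size~$\mu$. Choose $i$ so that $U_i$ meets~$C$. For distinct $u,v\in K$, both $\mathcal P(u,v)$ and $\mathcal Q(u,i)$ have more than $\tau$ elements: otherwise all their paths would lie in~$X$, and we could add a path through or into~$C$.

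We can now choose $\tau^+$ paths between every two vertices of~$K$, with non-empty interiors that avoid $K$ and each other, by a recursion of length~$\tau^+$. At each step at most $\tau$ vertices have to be avoided, so a suitable path in $\mathcal P(u,v)$ exists. This makes $K$ the set of branch vertices of a $\tau^+$-fat $TK_\mu$. Every set of fewer than $\mu$ vertices misses some $u\in K$, and then it misses a whole path in $\mathcal Q(u,i)$. So no such set separates this $TK_\mu$ from~$U_i$, a contradiction.

For the converse, let $\tau=\mu$ be regular and let $G$ have a normal filtration. By Theorems \ref{main} and~\ref{halin}, $G$ has a normal tree order of height at most~$\mu$. Let $U_i$, for $i<\mu$, be its levels, and consider any $\mu^+$-fat $TK_\mu$ in~$G$. A path between incomparable vertices has its least vertex below both of them, so there are fewer than $\mu$ internally disjoint such paths. The $\mu$ branch vertices therefore form a chain. Given~$i$, one of them, say~$b$, has height greater than~$i$. By~\eqref{up}, the fewer than $\mu$ vertices $w\preceq b$ separate the $TK_\mu$ from~$U_i$.
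\end{proof}

\end{document}
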